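# Short proofs for the subcritical Lane–Emden equation on models with polynomial volume growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca, Muratori and Soave showed that, on Riemannian models with polynomial volume growth, the subcritical range of $-\Delta u=u^q$ splits into three regimes. We give a short, self-contained proof of all the theorems that make up this trichotomy. The main simplifications concern the intermediate regime. A gluing and smoothing construction is replaced by a formula, and the asymptotic analysis behind non-existence is replaced by one differential identity. Several statements become stronger.

## 1. Statement and background

A *model* is $\mathbb R^n$, $n\ge2$, with the metric $dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$. The *model function* $\psi$ is smooth on $[0,\infty)$ and positive on $(0,\infty)$, with $\psi'(0)=1$ and $\psi^{(2k)}(0)=0$ for all $k\ge0$. A model is Cartan–Hadamard exactly when $\psi$ is convex. Put
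$$m=\psi^{n-1},\qquad V(r)=\int_0^r m,\qquad h=V/m .$$
We study
$$-\Delta u=u^q,\qquad u>0. \tag{LE}$$
For radial $u$ this reads $-(mu')'=mu^q$, $u'(0)=0$.

Given $\alpha>1$ and $q>1$, set
$$N=\alpha(n-1)+1>n,\qquad p=q+1,\qquad \gamma=\frac2{q-1},\qquad \nu=\frac{2p}{p-2}=2\gamma+2=\gamma p .$$
The critical exponents are $\tilde2_\alpha=\frac N{N-2}$, $2^*_\alpha=\frac{2N}{N-2}$ and $2^*=\frac{2n}{n-2}$, with $2^*=\infty$ if $n=2$. We will use the equivalences
$$q>\tilde2_\alpha\iff N>\gamma+2,\qquad q<2^*_\alpha-1\iff N<\nu,\qquad q<2^*-1\iff n<\nu .$$

For $0<R\le\infty$, let $\mathcal L_R$ be the space of Lipschitz functions with compact support in $[0,R)$. Let $X_R$ be its completion for the norm $(\int f'^2m)^{1/2}$, so that $X_\infty=D^{1,2}_{\rm rad}$. Define
$$S_R=\inf\Big\{\int_0^R f'^2m:\ f\in\mathcal L_R,\ \int_0^R|f|^pm=1\Big\}.$$
A *minimizer* is a nonzero $f\in X_R$ with $\int f'^2m=S_R(\int|f|^pm)^{2/p}$. Let $S^{\alpha,\kappa}$ denote the value of $S_\infty$ when $m$ is replaced by $(\kappa r^\alpha)^{n-1}$.

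**Theorem.** *Let $n\ge2$, $\alpha>1$ and $q>1$.*

**(a)** *If $q>\tilde2_\alpha$, there is a Cartan–Hadamard model, with $\psi$ real-analytic and $\psi'\sim\kappa\alpha r^{\alpha-1}$ at infinity for some $\kappa>0$, on which (LE) has a radial solution. If also $q<2^*_\alpha-1$, this solution lies in $D^{1,2}_{\rm rad}$.*

**(b)** *If $q<2^*-1$, then (LE) has no radial solution on any model satisfying*
$$\frac{Vm'}{m^2}=(n-1)\frac{\psi'}{\psi^n}\int_0^r\psi^{n-1}\le\frac12+\frac1{q+1}\qquad\text{for all }r>0. \tag{1}$$

**(c)** *Let $q<2^*_\alpha-1$. Suppose that (LE) has a radial solution on a model with $V(R)=O(R^N)$ at infinity. Then, for every large $R$, (LE) has at least two radial solutions in $B_R$ that vanish on $\partial B_R$.*

**(d)** *On a model, (LE) has a radial solution which is a minimizer in $D^{1,2}_{\rm rad}$ in each of these cases:*

1. *$2^*_\alpha-1<q<2^*-1$, and $\psi'/\psi\ge\sigma'/\sigma$ for a model function $\sigma$ with $\sigma\asymp r^\alpha$ at infinity.*
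2. *$q=2^*_\alpha-1$, $\psi\sim\kappa r^\alpha$ at infinity, and $S_\infty<S^{\alpha,\kappa}$.*

**(e)** *Let $q\le\tilde2_\alpha$, let $M^n$ be complete, connected and noncompact, and let $r$ be the distance from a point $o$. Assume one of the following:*

1. *$\operatorname{vol}B_R=O(R^N)$ as $R\to\infty$.*
2. *$\operatorname{Ric}(\nabla r,\nabla r)\ge-(n-1)\alpha(\alpha-1)/r^2$ for large $r$, off the cut locus.*

*Then every nonnegative $u\in L^q_{\rm loc}(M)$ with $-\Delta u\ge u^q$ in distributions is zero.*

**(f)** *If $q>\tilde2_\alpha$, then (LE) has a smooth positive radial supersolution on $M^n$ in each of these cases:*

1. *$M$ is a model with $\psi'\ge0$ and $\liminf_{r\to\infty}r\psi'/\psi\ge\alpha$.*
2. *$M$ is Cartan–Hadamard and, for each $b\in(1,\alpha)$, its radial sectional curvatures about a fixed point $o$ are at most $-b(b-1)/r^2$ outside some ball $B_{r_b}$.*

### Previous results and what is new

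The trichotomy is due to De Luca, Muratori and Soave [DMS], where it is stated as nine theorems. Each is contained in the theorem above, as the table shows. I know of no other proofs of their results on the intermediate regime $\tilde2_\alpha<q\le2^*_\alpha-1$.

| Part | Theorem in [DMS] | Proof in [DMS] | Proof here |
|---|---|---|---|
| (a) | 1.13 | Tangential gluing of a hyperbolic solution to a singular one, then two smoothings that preserve convexity | Formula (2) |
| (b) | 1.10 | Pohozaev function and five lemmas, three of them on exact asymptotics at $q=2^*_\alpha-1$ | The same function and identity (4), with no case distinction |
| (c) | 1.14 | Contradiction through five claims | A lower bound and the intermediate value theorem |
| (d) | 1.7, 1.8 | Opic–Kufner embedding theorems, concentration-compactness with cutoffs | Cauchy–Schwarz and dominated convergence, without cutoffs |
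| (e) | 1.3, 1.4 | Distributional Laplacian comparison, approximation with measure data | One first-order test |
| (f) | 1.5, 1.6 | An explicit barrier | The same barrier |

Parts (a)–(c) are stronger than the originals.

- In (a), [DMS] obtain a $C^\infty$ model function, for $\tilde2_\alpha<q<2^*_\alpha-1$.
- In (b), they assume $\tilde2_\alpha<q\le2^*_\alpha-1$ and $\psi\asymp r^\alpha$, and also $\psi'\sim\kappa\alpha r^{\alpha-1}$ at the endpoint. We need no growth hypothesis.
- In (c), they obtain one radius $R$. We obtain all large radii.

Section 5 also shows that uniqueness in balls can fail in the three ranges of $q$ for which [DMS] list it as unknown.

I claim no novelty for (e) and (f), which are proved for completeness. For $W^{1,2}_{\rm loc}$ supersolutions, volume criteria sharper than (e) are due to Grigor'yan and Sun [GS] and to Qin and Sun [QS].

The outside results we use are textbook ones: basic ODE theory, elliptic regularity, the maximum principle, and the standard Jacobi field inequalities recalled in Section 6. The letters $c,C$ denote positive constants that may change from line to line.

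## 2. An explicit model: proof of (a)

Let $\beta=N-2-\gamma>0$, and let $G$ solve
$$G''=\frac1{n\gamma}\,G^{-1-2\beta/n},\qquad G(0)=1,\quad G'(0)=0 .$$
Then $G\ge1$ and $0<G''\le1/(n\gamma)$. So $G$ is defined on $\mathbb R$, and it is even and real-analytic. Define
$$\boxed{\ \psi=n\gamma\,G^\alpha G',\qquad u=G^{-\gamma}.\ } \tag{2}$$
The equation for $G$ has the first integral $\beta\gamma G'^2=1-G^{-2\beta/n}$. Hence $G'$ increases to $(\beta\gamma)^{-1/2}$, and
$$nGG''+\beta G'^2=1/\gamma. \tag{3}$$

*The manifold.* The function $\psi$ is odd, analytic, and positive for $r>0$. By (3) and $n\alpha-\beta=\alpha+\gamma+1$,
$$\psi'=n\gamma G^{\alpha-1}(\alpha G'^2+GG'')=G^{\alpha-1}\big(1+\gamma(\alpha+\gamma+1)G'^2\big).$$
Both factors on the right are positive and increasing on $[0,\infty)$, so $\psi$ is convex. The same formula gives $\psi'(0)=1$ and $\psi'\sim\kappa\alpha r^{\alpha-1}$ for some $\kappa>0$.

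*The equation.* Since $\psi'/\psi=\alpha G'/G+G''/G'$, identity (3) gives
$$G\Delta G=nGG''+(N-1)G'^2=\frac1\gamma+(\gamma+1)G'^2 .$$
Therefore
$$-\Delta u=\gamma G^{-\gamma-2}\big(G\Delta G-(\gamma+1)G'^2\big)=G^{-\gamma-2}=u^q .$$

*The energy.* At infinity $u\to0$ and $u'^2m=O(r^{N-1-\nu})$, which is integrable if $N<\nu$. In that case the functions $(u-\varepsilon)_+\in\mathcal L_\infty$ converge to $u$ in energy as $\varepsilon\to0$. So $u\in D^{1,2}_{\rm rad}$. ∎

**Example.** For $n=3$ and $\alpha=4$, the exponent $q=3/2$ is intermediate. Here (2) reads
$$\psi=r(1+r^2/12)^{3/2},\qquad u=(1+r^2/12)^{-2}.$$
Indeed, $-mu'=r^3/3$ and $mu^q=r^2$.

## 3. Non-existence: proof of (b)

We use the Pohozaev function of [BFG, MS, DMS]. That a positive Pohozaev function forces a zero is a classical theme for $\Delta u+K(|x|)u^q=0$; see [KN, KYY]. The substitution $u^{-(q-1)/2}$ is familiar from rigidity proofs such as [CFP].

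Since $h'=1-Vm'/m^2$, condition (1) says that $h'\ge1/\nu$. The inequality is strict near $0$, because $h'(0^+)=1/n>1/\nu$. Thus $h\ge r/\nu$. As $V'/V=1/h$, it follows that $V\le Cr^\nu$ for $r\ge1$.

Suppose that $u$ is a radial solution. Then $u'<0$ for $r>0$. Put
$$P=V\Big(\frac{u'^2}2+\frac{u^p}p\Big)+\frac{muu'}p .$$
Differentiating and using the equation gives
$$P'=\Big(\frac12+\frac1p-\frac{Vm'}{m^2}\Big)mu'^2=\Big(h'-\frac1\nu\Big)mu'^2 .$$
Since $P(0)=0$, the function $P$ is positive and nondecreasing on $(0,\infty)$.

Let $G=u^{-1/\gamma}$, so that $\gamma G'/h=(-mu')\,u^{-p/2}\,V^{-1}$. Differentiating the three factors gives
$$\Big(\frac{\gamma G'}h\Big)'=\frac{m}{V^2u^{p/2+1}}\Big(Vu^p+\frac p2Vu'^2+muu'\Big)=\frac{p\,m\,P}{V^2u^{p/2+1}}>0. \tag{4}$$
So $G'\ge ch\ge cr$ for $r\ge1$. Hence $G\ge cr^2$, that is, $u\le Cr^{-2\gamma}$.

For each integer $k\ge1$, the mean value theorem gives $r_k\in(k,2k)$ with
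$$|u'(r_k)|\le u(k)/k\le Ck^{-2\gamma-1}.$$
Drop the negative term $muu'/p$ from $P$ and recall that $\nu=2\gamma+2=\gamma p$. We obtain
$$0<P(1)\le P(r_k)\le Ck^\nu\big(k^{-4\gamma-2}+k^{-2\gamma p}\big)=C\big(k^{-2\gamma}+k^{-\nu}\big)\to0 .$$
This is a contradiction. ∎

## 4. Minimizers: proof of (d)

The next lemma combines a radial bound in the style of Strauss [S] with the strict-inequality principle of Lions [L].

**Lemma.** *Let $q<2^*-1$ and $T(r)=\int_r^R ds/m(s)$. If $R=\infty$, assume that $T(1)<\infty$ and that, for some $\Lambda>S_\infty$ and all large $\rho$,*
$$\int_\rho^\infty f'^2m\ge\Lambda\Big(\int_\rho^\infty|f|^pm\Big)^{2/p}\qquad\text{for all }f\in\mathcal L_\infty. \tag{5}$$
*Then there is a minimizer $u\in X_R$ that solves (LE) in $B_R$ and satisfies $\int_0^Ru^pm=S_R^{p/(p-2)}$. If $R<\infty$, then $u(R)=0$.*

*Proof.* By Cauchy–Schwarz, the elements of $X_R$ are functions $f(r)=-\int_r^Rf'$ with
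$$f(r)^2\le T(r)\int_r^Rf'^2m. \tag{6}$$
Near $0$, the function $T^{p/2}m$ is $O(r^{n-1-(n-2)p/2})$ if $n\ge3$, and $O(r|\log r|^{p/2})$ if $n=2$. It is integrable there because $p<2^*$.

Take a minimizing sequence $0\le f_k\in\mathcal L_R$ with $\int f_k^pm=1$ and $f_k\rightharpoonup f$ in $X_R$. By (6), $f_k\to f$ pointwise and $f_k^p\le CT^{p/2}$. Dominated convergence gives
$$\int_0^\rho f_k^pm\to t_\rho:=\int_0^\rho f^pm\qquad\text{for every finite }\rho\le R.$$
If $R<\infty$, then $t_R=1$, and $f$ is a minimizer by weak lower semicontinuity.

If $R=\infty$, split the energy of $f_k$ at $\rho$, apply (5), and let $k\to\infty$:
$$S_\infty\ge\int_0^\rho f'^2m+\Lambda(1-t_\rho)^{2/p}.$$
Let $\rho\to\infty$ and put $t=\int_0^\infty f^pm\in[0,1]$. By Fatou's lemma, the Sobolev inequality with constant $S_\infty$ extends from $\mathcal L_\infty$ to $X_\infty$. Hence
$$S_\infty\ge\int_0^\infty f'^2m+\Lambda(1-t)^{2/p}\ge S_\infty t^{2/p}+\Lambda(1-t)^{2/p}\ge S_\infty t+\Lambda(1-t).$$
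Since $\Lambda>S_\infty$, we get $t=1$, and again $f$ is a minimizer.

In both cases $S_R=\int f'^2m>0$. By the Euler–Lagrange equation, $u=S_R^{1/(p-2)}f$ is a weak $H^1_{\rm loc}$ solution of $-\Delta u=u^q$. (Nonradial test functions can be averaged over spheres.) As $q$ is subcritical, $u$ is classical. It is positive by the strong maximum principle. For finite $R$, (6) gives $u(R)=0$. ∎

To prove (d), it remains to check the hypotheses of the lemma for $R=\infty$.

*Case 1.* Let $\mu=\sigma^{n-1}$. The ratio $w=m/\mu$ is nondecreasing and tends to $1$ at $0$. So $w\ge1$ and $T(r)\le w(r)^{-1}\int_r^\infty\mu^{-1}<\infty$. For large $r$ this gives
$$T^{p/2}m\le w^{1-p/2}\,\mu\Big(\int_r^\infty\mu^{-1}\Big)^{p/2}\le Cr^{N-1-(N-2)p/2},$$
which is integrable at infinity because $p>2^*_\alpha$. By (6), inequality (5) holds with the constant $(\int_\rho^\infty T^{p/2}m)^{-2/p}$. This constant tends to infinity with $\rho$.

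*Case 2.* Here $m\sim\mu:=(\kappa r^\alpha)^{n-1}$, so $T(1)<\infty$. Apply the definition of $S^{\alpha,\kappa}$ to the function $f(\max\{r,\rho\})$:
$$\int_\rho^\infty f'^2\mu\ge S^{\alpha,\kappa}\Big(\int_\rho^\infty|f|^p\mu\Big)^{2/p}.$$
Since $m/\mu\to1$, any fixed $\Lambda\in(S_\infty,S^{\alpha,\kappa})$ satisfies (5) for all large $\rho$. ∎

## 5. Non-uniqueness: proof of (c)

Here $n<N<\nu$. We write $\eta_R=\min\{1,(2-r/R)_+\}$.

First, $S_R\to0$ as $R\to\infty$. Otherwise the nonincreasing function $S_R$ has a positive lower bound, and testing with $\eta_R$ gives $V(2R)\ge cR^2V(R)^{2/p}$. Then
$$\ell:=\liminf_{R\to\infty}\frac{\log V(R)}{\log R}\in[0,N]$$
satisfies $\ell\ge2+2\ell/p$. This means $\ell\ge\nu$, contradicting $N<\nu$.

For $a>0$, let $u_a$ solve
$$u_a(r)=a-\int_0^r\frac1{m(s)}\Big(\int_0^s(u_a)_+^q\,m\Big)ds. \tag{7}$$
Solutions never exceed $a$, the nonlinearity is Lipschitz on each half-line $(-\infty,A]$, and $h$ is locally bounded. So $u_a$ exists on $[0,\infty)$, is unique, and depends continuously on $a$, locally uniformly in $r$. It is strictly decreasing. The radial Dirichlet solutions in $B_R$ are therefore exactly the $u_a$ with $u_a(R)=0$. The given global solution is $u_{a_*}$ for some $a_*>0$.

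For each finite $R$, the lemma gives a minimizing solution $u_{a(R)}$ in $B_R$. By (7), for $r\le1$,
$$u_a(r)\ge a-a^q\int_0^rh\ge a-Ca^qr^2 .$$
Thus $u_a\ge a/2$ for $r\le c\min\{1,a^{-1/\gamma}\}$. Taking $a=a(R)$ and using $V(r)\ge cr^n$ on $[0,1]$, we get
$$R\ge c\min\{1,a^{-1/\gamma}\},\qquad S_R^{p/(p-2)}=\int_0^Ru_a^pm\ge c\min\{a^p,a^{(\nu-n)/\gamma}\}. \tag{8}$$
The first inequality shows that $a(R)\to\infty$ as $R\to0$. The second shows that $a(R)\to0$ as $R\to\infty$.

Choose $R_1,R_2$ with $a(R_1)<a_*<a(R_2)$. For every $R>\max\{R_1,R_2\}$, the continuous function $a\mapsto u_a(R)$ is negative at $a(R_1)$, positive at $a_*$, and negative at $a(R_2)$. So it has at least two zeros. ∎

**Remark.** We also recover [DMS, Remark 1.16]: for some $R$, two different solutions are both minimizers. Let $Y_\pm$ be the set of $R$ for which some minimizing solution $u_a$ in $B_R$ has $\pm(a-a_*)>0$. These sets are nonempty and cover $(0,\infty)$, so they intersect if both are closed in $(0,\infty)$.

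To see that they are, let $R_k\in Y_\pm$ tend to $R\in(0,\infty)$, with corresponding values $a_k$. By (8) and the bound $a_k^{q-1}\int_0^{R_k}h\ge1$ from (7), a subsequence of $a_k$ tends to some $a\in(0,\infty)$. Then $u_a(R)=0$, so $a\ne a_*$. Also $\limsup S_{R_k}\le S_R$, since test functions have compact support in $[0,R)$. Hence $\int_0^Ru_a'^2m=\int_0^Ru_a^pm\le S_R^{p/(p-2)}$. So $u_a$ is a minimizer and $R\in Y_\pm$.

**Corollary.** *For every $\alpha>1$ and every $q\in(1,2^*-1)$, there is a Cartan–Hadamard model with $\psi'\sim\kappa\alpha r^{\alpha-1}$ on which some ball carries two positive radial Dirichlet solutions.*

*Proof.* Choose $\alpha_0>1$ with $\gamma+2<\alpha_0(n-1)+1<\nu$. Parts (a) and (c), applied with $\alpha_0$, give a convex model function $\psi_0$ and a ball $B_R$ with two solutions. Let $0\le\chi\le1$ be smooth, compactly supported, and equal to $1$ on $[0,R]$. Define $\psi$ by
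$$\psi''=\chi\psi_0''+(1-\chi)r^{\alpha-2},\qquad\psi(0)=0,\quad\psi'(0)=1 .$$
Then $\psi$ is convex, $\psi=\psi_0$ on $[0,R]$, and $\psi'\sim r^{\alpha-1}/(\alpha-1)$. ∎

## 6. Supersolutions

### Proof of (e)

*Case 1.* We merge the two tests of the Mitidieri–Pohozaev method [MP, GS] into one. Let $t=(q-1)/2$ and $\theta=(1+t)/q<1$. For $\varepsilon>0$ and $s\ge0$, put $F(s)=1+(1+s/\varepsilon)^{-t}$. Then
$$1\le F\le2,\qquad F'<0,\qquad \frac{F^2}{|F'|}\le C(\varepsilon+\varepsilon^{-t}s^{1+t}).$$

Let $\phi$ be Lipschitz with compact support in a smooth bounded domain $\Omega$. For $k>0$, let $v\in C^1(\overline\Omega)$ solve $-\Delta v=\min\{u^q,k\}$ with zero boundary values. The function $u-v$ is superharmonic in distributions and is at least $-v$, which vanishes on $\partial\Omega$. So $0\le v\le u$ a.e. by the maximum principle. Test the equation for $v$ with $F(v)\phi^2$ and complete the square:
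$$\int\min\{u^q,k\}\phi^2\le\int\Big(F'(v)|\nabla v|^2\phi^2+2F(v)\phi\langle\nabla v,\nabla\phi\rangle\Big)\le\int\frac{F(v)^2}{|F'(v)|}|\nabla\phi|^2 .$$
Using $v\le u$ and letting $k\to\infty$, we find
$$\int u^q\phi^2\le C\int(\varepsilon+\varepsilon^{-t}u^{1+t})|\nabla\phi|^2 .$$

For $R\ge1$ and $\delta>0$, take $\varepsilon=\delta R^{2-N}$ and $\phi=\eta_R^{1/(1-\theta)}$. Then $|\nabla\phi|\le CR^{-1}\phi^\theta$, and $\nabla\phi=0$ outside $B_{2R}\setminus B_R$. Hölder's inequality and the volume bound give
$$\int_Mu^q\phi^2\le C\delta+C\delta^{-t}R^{\theta((N-2)q-N)}\Big(\int_{M\setminus B_R}u^q\phi^2\Big)^\theta .$$
The exponent of $R$ is nonpositive because $q\le\tilde2_\alpha$. Since $\theta<1$, the choice $\delta=1$ shows that $u\in L^q(M)$. Letting $R\to\infty$ now gives $\int_Mu^q\le C\delta$ for every $\delta>0$. So $u=0$.

*Case 2.* We reduce to Case 1. Write the volume density in polar coordinates as $j^{n-1}$, where $j(0)=0$ and $j'(0)=1$. Before the cut locus, Bishop's inequality states that
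$$(n-1)j''\le-\operatorname{Ric}(\nabla r,\nabla r)\,j .$$
Let the curvature hypothesis hold for $r\ge r_0$. The curvature is bounded on $B_{r_0}$, so $j$ and $j'$ are bounded above for $r\le r_0$, uniformly in the direction. For $r\ge r_0$, the function $r^{2\alpha}(j/r^\alpha)'$ has derivative $r^\alpha\big(j''-\alpha(\alpha-1)j/r^2\big)\le0$. Hence $(j/r^\alpha)'\le Cr^{-2\alpha}$, and so $j\le Cr^\alpha$. Thus $\operatorname{vol}B_R=O(R^N)$. ∎

### Proof of (f)

In both cases $r^2$ is smooth. We claim that
$$\Delta r\ge0,\qquad\liminf_{r\to\infty}r\Delta r\ge N-1\quad\text{uniformly in the direction}. \tag{9}$$
In Case 1 this follows from $\Delta r=(n-1)\psi'/\psi$.

In Case 2, let $J\not\equiv0$ be a normal Jacobi field along a ray from $o$, with $J(0)=0$, and let $j=|J|$. Then $j'/j=\operatorname{Hess}r(J,J)/|J|^2$ and $j''\ge-Kj$, where $K$ is the curvature of the plane spanned by $J$ and $\nabla r$. In particular $j'\ge0$. The function
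$$z=(b-1)(r/r_b)^b+b(r/r_b)^{1-b}$$
satisfies $z''=b(b-1)z/r^2$ and $z'(r_b)=0$. So $j'z-jz'$ is nonnegative at $r_b$ and nondecreasing afterwards. Taking traces gives $\Delta r\ge0$ for all $r>0$, and $\Delta r\ge(n-1)z'/z$ for $r\ge r_b$. Since $rz'/z\to b$ and $b<\alpha$ is arbitrary, (9) follows.

Now take the barrier of [DMS], $w=A(B+r^2)^{-\gamma/2}$. Direct differentiation gives
$$-\Delta w=\gamma A^{1-q}\Big[1+r\Delta r-(\gamma+2)\frac{r^2}{B+r^2}\Big]w^q .$$
By (9) and $N>\gamma+2$, the bracket is at least $(N-\gamma-2)/2$ outside a ball that does not depend on $B$. Inside that ball it is at least $1/2$ once $B$ is large. Taking $A>0$ small then gives $-\Delta w\ge w^q$. ∎
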